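\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sign}

\title{A short proof that strong dissipativity prevents explosion in the stochastic reaction-diffusion equation with super-linear noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salins proved that mild solutions of $\frac{\partial u}{\partial t}=\mathcal{A}u+f(u)+\sigma(u)\dot W$ on a bounded domain are global when the dissipation in $f$ is strong enough relative to the polynomial growth of $\sigma$. We give a short, self-contained proof under the same hypotheses. To bound the probability that the solution reaches a high level, we subtract a stochastic convolution that is damped at a rate matched to that level. One application of the maximum principle and one of Markov's inequality then give the theorem.
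\end{abstract}

\section{Introduction}\label{S:intro}

Let $D\subset\R^d$ be a bounded domain with smooth boundary, and consider the stochastic reaction-diffusion equation
\begin{equation}\label{eq:SRDE}
\begin{cases}
\dfrac{\partial u}{\partial t}=\mathcal{A}u+f(u)+\sigma(u)\dot W & \text{in }(0,\infty)\times D,\\[1ex]
u=0 & \text{on }(0,\infty)\times\partial D,\\
u(0)=u_0.
\end{cases}
\end{equation}
Here $\mathcal{A}$ is elliptic, and the Gaussian noise $\dot W$ is white in time and may be rough in space. For large $|u|$, the coefficient $\sigma(u)$ is at most of order $|u|^\gamma$, while $f(u)$ points toward the origin and is at least of order $|u|^\beta$. Both exponents exceed one.

Without the drift, solutions can explode. For the heat equation with space-time white noise in one dimension, Mueller \cite{m-1991,m-2000} located the threshold at $\gamma=\frac32$. Cerrai \cite{c-2003} obtained global solutions for polynomially dissipative $f$ and linearly growing $\sigma$. Salins \cite{s-2022} showed that dissipation also compensates for super-linear noise: there is no explosion if
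\begin{equation}\label{eq:condition}
\gamma<1+\frac{(1-\eta)(\beta-1)}{2},
\end{equation}
where $\eta\in[0,1)$ measures the roughness of the noise. His theorem allows solutions that change sign, and it needs no monotonicity, Lipschitz continuity or upper growth bound for $f$. Later, Han and Yi \cite{hy-2023} used Krylov's $L_p$-theory to treat nonnegative solutions on $\R^d$ under a different relation between the exponents, and Ju and Tong \cite{jt-2026} treated trace-class noise by It\^o's formula in $L^q$. Neither result contains the theorem of \cite{s-2022}, and the original proof is the only one we know of the full statement. This paper gives a simpler one.

The idea can be seen informally in the scalar equation $dX=f(X)\,dt+\sigma(X)\,dB$. For $\mu>0$, let $Z$ solve $dZ=-\mu Z\,dt+\sigma(X)\,dB$ with $Z(0)=0$. Then
\[
\frac{d}{dt}(X-Z)=f(X)+\mu Z.
\]
Fix a large level $n$ and take $\mu$ to be a small multiple of $n^{\beta-1}$. As long as $|Z|<n$, the term $f(X)$ dominates $\mu Z$ whenever $|X-Z|>2n$. So $|X-Z|$ cannot exceed $2n$, and $|X|$ cannot reach $3n$. On the other hand, until $|X|$ reaches $3n$, the process $Z$ has size about $n^\gamma\mu^{-1/2}$. For \eqref{eq:SRDE} the corresponding size is $n^\gamma\mu^{-(1-\eta)/2}$, and this is $o(n)$ exactly when \eqref{eq:condition} holds.

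The ingredients have a history. Subtracting a strongly damped stochastic convolution is a standard device in the study of attractors and invariant measures; see Crauel and Flandoli \cite{cf-1994} and, for a recent use with dissipative heat equations, Ashkarian and Tindel \cite{at-2026}. The closest precedent for our choice of $\mu$ is the work of Moinat and Weber \cite{mw-2020}, who apply a maximum principle after mollifying the equation on the time scale $(\sup|u|)^{-(\beta-1)}$. By that method, Bonnefoi, Chandra, Moinat and Weber \cite{bcmw-2022} obtained the analogue of \eqref{eq:condition} for rough differential equations. Mollification creates a commutator with $f$, whose control requires regularity and growth bounds on $f$. Damping creates no such term.

Section \ref{S:assum} states the hypotheses and the theorem. Section \ref{S:estimates} contains the moment bounds and the maximum principle, with one standard computation left to the appendix. The theorem is proved in Section \ref{S:proof}, and Section \ref{S:comparison} compares the argument with the original one.

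\section{Notation, assumptions and main result}\label{S:assum}

\subsection{Notation}

We write $C_0(\bar D)$ for the continuous functions on $\bar D$ that vanish on $\partial D$, and $|\cdot|_\infty$ for the supremum norm over $D$. For a function of time and space, $\|g\|_T:=\sup_{t\in[0,T]}|g(t)|_\infty$. Constants $C$ may depend on $D$, $\mathcal A$, the noise, the constants in Assumption \ref{assum:f} and a moment exponent $p$, but on nothing else.

\subsection{Assumptions}

The hypotheses are those of \cite{s-2022}.

\begin{assumption}\label{assum:A}
The operator $\mathcal{A}=\sum_{i,j}a_{ij}\partial_i\partial_j+\sum_i b_i\partial_i$ is elliptic, with $a_{ij}\in C^1(\bar D)$ and $b_i$ continuous. Its Dirichlet realization $A$ in $L^2(D)$ is self-adjoint. We fix an orthonormal basis of eigenfunctions $e_k\in C_0(\bar D)$, with $Ae_k=-\alpha_ke_k$ and $\alpha_k\ge0$.
\end{assumption}

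\begin{assumption}\label{assum:W}
The noise is formally $W(t)=\sum_j\lambda_je_jB_j(t)$, where $\lambda_j\ge0$ and the $B_j$ are independent Brownian motions. For some $\theta>0$ and $\rho\in[2,\infty]$,
\begin{equation}\label{eq:noise}
\sum_k\alpha_k^{-\theta}|e_k|_\infty^2<\infty,\qquad
\sum_j\lambda_j^\rho|e_j|_\infty^2<\infty,\qquad
\eta:=\theta\Big(1-\frac2\rho\Big)<1.
\end{equation}
When $\rho=\infty$, the second condition is replaced by $\sup_j\lambda_j<\infty$.
\end{assumption}

\begin{assumption}\label{assum:f}
The functions $f,\sigma:\R\to\R$ are continuous. For some $c_0,K_1,K_2>0$ and some $\beta,\gamma>1$ that satisfy \eqref{eq:condition},
\begin{align}
f(u)\sgn(u)&\le-K_1|u|^\beta &&\text{if }|u|>c_0,\label{eq:f}\\
|\sigma(u)|&\le K_2(1+|u|^\gamma) &&\text{for all }u.\label{eq:sigma}
\end{align}
\end{assumption}

\begin{assumption}\label{assum:u0}
The function $u_0$ belongs to $C_0(\bar D)$.
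\end{assumption}

\subsection{Main result}

Let $S(t)=e^{tA}$.

\begin{definition}\label{def:mild}
A \emph{local mild solution} of \eqref{eq:SRDE} is an adapted $C_0(\bar D)$-valued process $u$ which, for each $n\in\mathbb N$, is continuous and satisfies
\begin{equation}\label{eq:mild}
u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\,ds+\int_0^tS(t-s)\sigma(u(s))\,dW(s)
\end{equation}
up to and including the time $T_n:=\inf\{t>0:|u(t)|_\infty\ge n\}$. It is \emph{global} if $\sup_nT_n=\infty$ almost surely.
\end{definition}

As usual, the stochastic integral on $[0,T_n]$ means the continuous version of the one with integrand $\sigma(u(s))\mathbf 1_{\{s\le T_n\}}$. This version is constructed in \eqref{eq:Z0} below.

\begin{theorem}[Salins \cite{s-2022}]\label{thm:main}
If Assumptions \ref{assum:A}--\ref{assum:u0} hold, then every local mild solution of \eqref{eq:SRDE} is global.
\end{theorem}

\section{Estimates}\label{S:estimates}

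The kernel of $S(t)$ is $G(t,x,y)=\sum_ke^{-\alpha_kt}e_k(x)e_k(y)$. It is continuous for $t>0$, and
\begin{equation}\label{eq:kernel}
G\ge0,\qquad \int_DG(t,x,y)\,dy\le1,\qquad G(t,x,y)\le Ct^{-\theta}.
\end{equation}
The first two inequalities are the classical sub-Markov property of a Dirichlet semigroup \cite[Section 1.3]{davies}. The third, and the continuity, follow from \eqref{eq:noise} because $e^{-\alpha_kt}\le C(\alpha_kt)^{-\theta}$.

For $\mu\ge0$, set
\[
S_\mu(t)=e^{-\mu t}S(t),\qquad R_\mu g(t)=\int_0^tS_\mu(t-s)g(s)\,ds.
\]
If $g$ is bounded and measurable, then $R_\mu g$ is continuous in $(t,x)$ by dominated convergence. We change the damping rate with the identity
\begin{equation}\label{eq:identity}
S_\mu(t-r)=S_\nu(t-r)+(\nu-\mu)\int_r^tS_\mu(t-s)S_\nu(s-r)\,ds,
\end{equation}
valid for $\mu,\nu\ge0$ and $r\le t$. To verify it, factor out $S(t-r)$ and integrate the exponential.

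\subsection{Moment bounds for the damped stochastic convolution}

Let $\varphi(s,y)$ be a predictable random field with $|\varphi|\le M$ for a constant $M$. Define $Z_\mu(t)=\int_0^tS_\mu(t-s)\varphi(s)\,dW(s)$, that is,
\begin{equation}\label{eq:Z}
Z_\mu(t,x)=\sum_j\lambda_j\int_0^te^{-\mu(t-s)}\int_DG(t-s,x,y)\varphi(s,y)e_j(y)\,dy\,dB_j(s).
\end{equation}
We always use jointly measurable versions. The first estimate is standard and is proved in the appendix.

\begin{proposition}\label{prop:point}
The integral \eqref{eq:Z} is well defined for all $\mu\ge0$. If $\mu>0$ and $p\ge2$, then for all $t$ and $x$,
\begin{equation}\label{eq:point}
\E|Z_\mu(t,x)|^p\le CM^p\mu^{-p(1-\eta)/2}.
\end{equation}
\end{proposition}

Integrating \eqref{eq:identity} against $\varphi(r)\,dW(r)$ shows that, for $\mu\ge0$, $\nu>0$ and each $(t,x)$,
\begin{equation}\label{eq:change}
Z_\mu(t,x)=Z_\nu(t,x)+(\nu-\mu)R_\mu Z_\nu(t,x)\quad\text{almost surely.}
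\end{equation}
Here we used the stochastic Fubini theorem \cite[Theorem 4.33]{dpz}: for a measurable family of predictable integrands whose It\^o integrals are bounded in $L^2(\Omega)$, integration of the parameter against a finite measure commutes with the It\^o integral. In our case the measure is $e^{-\mu(t-s)}G(t-s,x,y)\,dy\,ds$ on $[0,t]\times D$, and the integrals $Z_\nu(s,y)$ are bounded in $L^2(\Omega)$ by \eqref{eq:point}.

Taking the supremum inside the expectation in \eqref{eq:point} costs only a factor $T\mu^{1+\theta}$. The proof is a dyadic sum, as in Kolmogorov's continuity criterion, but taken over damping rates.

\begin{proposition}\label{prop:sup}
Let $p$ be so large that $\kappa:=\frac{1-\eta}{2}-\frac{1+\theta}{p}>0$. For all $\mu,T>0$, the field $Z_\mu$ has a continuous version on $[0,T]\times\bar D$, and
\begin{equation}\label{eq:sup}
\E\|Z_\mu\|_T^p\le CTM^p\mu^{-\kappa p}.
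\end{equation}
\end{proposition}

\begin{proof}
Let $q=p/(p-1)$. By \eqref{eq:kernel}, $\int_DG(s,x,y)^q\,dy\le Cs^{-\theta/(p-1)}$, and $\theta/(p-1)<1$ because $\kappa>0$. H\"older's inequality therefore gives
\begin{align}
\|\mu R_\mu g\|_T^p
&\le C\mu^p\Big(\int_0^\infty e^{-q\mu s}s^{-\theta/(p-1)}\,ds\Big)^{p-1}\int_0^T\!\!\int_D|g|^p\nonumber\\
&=C\mu^{1+\theta}\int_0^T\!\!\int_D|g|^p.\label{eq:holder}
\end{align}
Since bounded functions are dense in $L^p([0,T]\times D)$, it follows that $R_\mu g$ is continuous for every $g$ in this space.

Put $\mu_k=2^k\mu$ and $Y_k=\mu_kR_{\mu_k}Z_{\mu_{k+1}}$. By \eqref{eq:point} and \eqref{eq:holder}, $Y_k$ is almost surely continuous and
\[
\big(\E\|Y_k\|_T^p\big)^{1/p}\le CT^{1/p}M\mu^{-\kappa}2^{-\kappa k}.
\]
Hence $\sum_{k\ge0}Y_k$ converges in $L^p(\Omega;C([0,T]\times\bar D))$, and its sum obeys the bound \eqref{eq:sup}. At each $(t,x)$, \eqref{eq:change} gives $\sum_{k<N}Y_k=Z_\mu-Z_{\mu_N}$ almost surely, and $Z_{\mu_N}(t,x)\to0$ in $L^p(\Omega)$ by \eqref{eq:point}. So the sum is a version of $Z_\mu$.
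\end{proof}

From now on we use continuous versions. By \eqref{eq:change}, the undamped convolution has one too, and for any $\mu>0$ it is given by
\begin{equation}\label{eq:Z0}
Z_0=Z_\mu+\mu R_0Z_\mu.
\end{equation}

\subsection{A uniform bound}

The following deterministic lemma is the weak maximum principle in mild form. Its proof adds a large multiple of the unknown to both sides of the equation, a device familiar from monotone iteration \cite{sattinger}.

\begin{lemma}\label{lem:max}
Let $\tau<\infty$, let $g$ be bounded and measurable on $[0,\tau]\times D$, and let $v(t)=S(t)u_0+R_0g(t)$. Suppose that $|u_0|_\infty\le L$, and that $gv\le0$ at every point where $|v|>L$. Then $\|v\|_\tau\le L$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, $m:=\|v\|_\tau$ is finite. Suppose that $m>L$, and choose $\nu>0$ with $\|g\|_\tau\le\nu(m-L)$. Then $|\nu v+g|\le\nu m$ everywhere. Where $|v|\le L$, this is the triangle inequality. Elsewhere, $\nu v$ and $g$ have nonpositive product and each has modulus at most $\nu m$.

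By \eqref{eq:identity} with the rates $\nu$ and $0$, we have $v(t)=S_\nu(t)u_0+R_\nu(\nu v+g)(t)$. So \eqref{eq:kernel} gives, for $t\le\tau$,
\[
|v(t)|_\infty\le e^{-\nu t}L+(1-e^{-\nu t})m\le m-e^{-\nu\tau}(m-L).
\]
This contradicts the definition of $m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:condition}, we can fix $p$ so large that the exponent $\kappa$ of Proposition \ref{prop:sup} is positive and
\[
\delta:=\kappa(\beta-1)-(\gamma-1)>0.
\]
Let $T>0$, and let $n\ge\max\{c_0,|u_0|_\infty\}$ be an integer. Define $Z_\mu$ by \eqref{eq:Z} with
\[
\mu=K_1n^{\beta-1},\qquad \varphi(s)=\sigma(u(s))\mathbf 1_{\{s\le T_{3n}\}}.
\]
By \eqref{eq:sigma}, we may take $M=2K_2(3n)^\gamma$. Set $\tau=T\wedge T_{3n}$ and $v=u-Z_\mu$. By \eqref{eq:mild} and \eqref{eq:Z0}, almost surely, for all $t\le\tau$,
\[
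v(t)=S(t)u_0+R_0g(t),\qquad\text{where } g=f(u)+\mu Z_\mu.
\]
The function $g$ is continuous, and hence bounded, on $[0,\tau]\times\bar D$.

Consider a sample path with $\|Z_\mu\|_T<n$. At any point where $|v|>2n$, the value $u=v+Z_\mu$ has the same sign as $v$ and satisfies $|u|>n\ge c_0$. At such a point \eqref{eq:f} gives
\[
g\sgn(v)\le-K_1n^\beta+\mu n=0.
\]
Lemma \ref{lem:max} yields $\|v\|_\tau\le2n$. Thus $\|u\|_\tau<3n$, which means that $T_{3n}>T$.

Consequently, by Markov's inequality and \eqref{eq:sup},
\begin{equation}\label{eq:tail}
\Pro(T_{3n}\le T)\le\Pro\big(\|Z_\mu\|_T\ge n\big)\le CT\Big(\frac{n^\gamma\, n^{-\kappa(\beta-1)}}{n}\Big)^p=CTn^{-\delta p}.
\end{equation}
Letting $n\to\infty$ shows that $\Pro(\sup_nT_n\le T)=0$. Since $T$ is arbitrary, $u$ is global.
\end{proof}

\begin{remark}
The exponent $\delta p$ in \eqref{eq:tail} tends to infinity with $p$. The proof therefore also shows that $\E\|u\|_T^r<\infty$ for all $r,T>0$.
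\end{remark}

\section{Comparison with Salins' proof \cite{s-2022}}\label{S:comparison}

Both proofs subtract a stochastic convolution and use the sign of $f$, and they share the variance computation in the appendix. They differ in three respects.

The main difference is that the present proof never restarts the equation. In \cite{s-2022} it is restarted each time $|u|_\infty$ triples or falls to a third. On each of the resulting random intervals, a decay estimate of order $t^{-1/(\beta-1)}$ is inserted into the stochastic integral, and a Beta integral shows that fast tripling is unlikely. The lowest level needs a separate lemma. The Borel--Cantelli lemma, a count of upward and downward steps, and a summation by parts then show that the lengths of the intervals have infinite sum. Here the damped convolution forgets the past on the time scale $n^{-(\beta-1)}$ by itself. The crude bound $|\sigma(u)|\le Cn^\gamma$ is then enough on all of $[0,T_{3n}]$, and none of those steps is needed.

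Second, the decay estimate in \cite{s-2022} relies on Yosida approximation and on differentiating the supremum norm. We need only that a level is not crossed, and Lemma \ref{lem:max} proves this directly from the integral equation.

Third, the supremum of the stochastic convolution is estimated in \cite{s-2022} by the factorization method \cite{dpz}, the smoothing of $S(t)$ in fractional Sobolev spaces, and the Sobolev embedding theorem. Proposition \ref{prop:sup} uses H\"older's inequality and a geometric series, based on the same identity \eqref{eq:identity} as the rest of the argument. The only estimates on the semigroup that enter are those in \eqref{eq:kernel}.

\appendix
\section{Pointwise moments of the stochastic convolution}

The computation below follows Cerrai \cite{c-2003,c-2009} and \cite[Appendix A]{s-2022}.

\begin{proof}[Proof of Proposition \ref{prop:point}]
Fix $(t,x)$. For $s<t$, let
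\[
h_j(s)=\int_DG(t-s,x,y)\varphi(s,y)e_j(y)\,dy.
\]
By \eqref{eq:kernel} and Bessel's inequality,
\[
|h_j(s)|\le M|e_j|_\infty,\qquad
\sum_jh_j(s)^2\le M^2\!\int_DG(t-s,x,y)^2\,dy\le CM^2(t-s)^{-\theta}.
\]
H\"older's inequality and \eqref{eq:noise} now give
\[
\sum_j\lambda_j^2h_j(s)^2\le\Big(\sum_j\lambda_j^\rho h_j(s)^2\Big)^{2/\rho}\Big(\sum_jh_j(s)^2\Big)^{1-2/\rho}\le CM^2(t-s)^{-\eta},
\]
where the first factor is read as $\sup_j\lambda_j^2$ if $\rho=\infty$. Since $\eta<1$, the martingale $r\mapsto\sum_j\lambda_j\int_0^re^{-\mu(t-s)}h_j(s)\,dB_j(s)$ is well defined on $[0,t]$ for every $\mu\ge0$. Its terminal value is $Z_\mu(t,x)$. For $\mu>0$, the Burkholder--Davis--Gundy inequality gives
\[
\E|Z_\mu(t,x)|^p\le CM^p\Big(\int_0^\infty e^{-2\mu s}s^{-\eta}\,ds\Big)^{p/2}=CM^p\mu^{-p(1-\eta)/2}.\qedhere
\]
\end{proof}

\end{document}
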